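\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[textwidth=150mm,textheight=228mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\sJ}{\mathsf J}
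\newcommand{\HS}{\mathfrak I_2}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wt}{\widetilde}
\newcommand{\rt}{\sqrt{\Delta^2-4}}

\title{\Large\bfseries Well-posedness and the global attractor for the weakly damped periodic KdV equation with data and forcing in $H^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the weakly damped, forced Korteweg--de Vries equation on the circle is globally well-posed for initial data and time-independent forcing in $H^s$, for every $-1\le s<0$, and that the flow has no continuous extension below $H^{-1}$. In particular, the multivalued semiflow on $H^{-1}$ recently constructed by Shan for $L^2$ forcing is single-valued. For every force $f\in H^{-1}$ the semigroup has a global attractor of finite fractal dimension. It is compact in $H^2$, and its translate by $-\partial_x^{-3}f$ is bounded in $H^4$. The main point is that the effect of damping and forcing on the KdV actions is, apart from linear decay and a square-summable remainder, a total time derivative. For the damping this follows from an identity for the product of two monodromy matrices. We combine it with a Lipschitz bound for the KdV frequencies in terms of the actions.
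\end{abstract}

\begin{center}
\begin{minipage}{0.92\textwidth}\small
\textbf{Keywords:} KdV equation; weak damping; uniqueness; global attractor; Birkhoff coordinates.\par\smallskip
\textbf{MSC 2020:} 35Q53, 35B41, 37K10, 37L30.
\end{minipage}
\end{center}

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq:main}
 u_t+u_{xxx}-3\partial_x(u^2)+\gamma u=f,\qquad u(0)=u_0,
\end{equation}
on $\T=\R/\Z$, with $\gamma>0$ and a force $f$ that does not depend on time. Other periods reduce to this one by scaling. We take $u_0$ and $f$ in the space $H^s_0$ of real distributions in $H^s(\T)$ with mean zero. The condition on the mean is removed in Remark~\ref{rem:mean}. Smooth $u_0$ and $f$ give a unique global smooth solution by the classical energy method.

For $f\in L^2_0$, Shan \cite{Shan} recently showed that subsequential limits of smooth solutions, with vanishing restarts allowed, generate a multivalued semiflow on $H^{-1}_0$ with a compact global attractor. Whether the initial state determines the trajectory was left undecided. We show that it does, and we allow the force to be as rough as the data.

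The obstacle is visible in Birkhoff coordinates. Under KdV the $n$th coordinate rotates with frequency $\omega_n=(2\pi n)^3-6I_n+\cdots$, where the action $I_n$ is approximately $|\widehat u(n)|^2/(2\pi n)$. A perturbation of size $\delta$ in $H^{-1}$ can therefore change $\omega_n$ by about $n\delta$. For KdV this does not affect uniqueness, because the actions are constant. For \eqref{eq:main} the phases drive the actions, the actions drive the phases, and the factor $n$ prevents a direct use of Gronwall's inequality.

\subsection{Notation}

We write $\int$ for $\int_0^1\mathrm dx$, a prime for $\partial_x$, and $\partial^{-1}$ for the primitive with mean zero. We set $\jp n=1+|n|$, $\widehat q(n)=\int qe^{-2\pi inx}$, and
\[
 K(q)=-q'''+6qq',\qquad
 \norm q_{H^s_\kappa}^2=\sum_{n\in\Z}(4\pi^2n^2+4\kappa^2)^s|\widehat q(n)|^2\quad(\kappa\ge1).
\]
The space $h^s$ consists of the complex sequences with $\sum_{n\ge1}n^{2s}|w_n|^2<\infty$, and $\ell^2=h^0$. A norm without subscript is that of $\ell^2$. The projection onto the first $N$ coordinates is $\Pi_N$, and $\Pi_N^\perp=1-\Pi_N$. A map between real Banach spaces is called smooth if it is $C^\infty$, and $DG(q)[h]$ is its derivative in the direction $h$. The base point is often omitted.

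\subsection{Main results}

Let $I_n$ and $\omega_n$ be the KdV actions and frequencies on $H^{-1}_0$, recalled in Section~\ref{sec:birkhoff}. In general one only has $\sum I_n/n<\infty$, so the sequence $(I_n)$ may be unbounded. Our first theorem says that, after a correction, its evolution is governed by a map into $\ell^2$, and that $\ell^2$ differences of actions control the frequencies uniformly in $n$.

\begin{theorem}\label{thm:key}
Let $\gamma>0$ and $f\in H^{-1}_0$.
\begin{enumerate}
\item There are smooth maps $P,Z:H^{-1}_0\to\ell^2$ such that $J_n=I_n+P_n$ satisfies
\begin{equation}\label{eq:balance}
 DJ_n(q)[K(q)-\gamma q+f]=-2\gamma J_n(q)+Z_n(q)
\end{equation}
for all $n\ge1$ and all smooth $q$ with mean zero.
\item For every compact $\cQ\subset H^{-1}_0$ there is a constant $C$ such that
\begin{equation}\label{eq:freq}
 \sup_{n\ge1}|\omega_n(q)-\omega_n(\tilde q)|
 \le C\Bigl(\sum_{m\ge1}|I_m(q)-I_m(\tilde q)|^2\Bigr)^{1/2},
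 \qquad q,\tilde q\in\cQ.
\end{equation}
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:estimates}. Since $u^2$ has no meaning for general $u\in H^{-1}$, solutions are understood as limits of smooth ones, as in \cite{KT,KV}. The following class contains the restrictions to $[0,T]$ of the primitive and defect trajectories of \cite{Shan}.

\begin{definition}\label{def:limit}
A path $u\in C([0,T];H^{-1}_0)$ is a \emph{limit path} for the force $f$ if there are paths $u_j$, each made of finitely many smooth mean-zero solutions of \eqref{eq:main} with smooth forces on consecutive closed intervals, such that the following hold in the $H^{-1}$ norm as $j\to\infty$: the pieces converge uniformly to $u$, their forces converge uniformly to $f$, and the sum of the sizes of the jumps tends to zero.
\end{definition}

\begin{theorem}\label{thm:wp}
Let $\gamma>0$, $-1\le s<0$ and $T>0$. The map $(u_0,f)\mapsto u$ extends uniquely from smooth pairs to a continuous map
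\[
 H^s_0\times H^s_0\longrightarrow C([0,T];H^s_0).
\]
For fixed $f\in H^s_0$, the operators $S(t)u_0=u(t)$ form a continuous semigroup on $H^s_0$. Every limit path for a force $f\in H^{-1}_0$ satisfies $u(t)=S(t)u(0)$. In particular, the multivalued semiflow of \cite{Shan} is single-valued.
\end{theorem}

A global attractor is a compact set $\cA$ with $S(t)\cA=\cA$ for all $t\ge0$ that attracts bounded sets uniformly.

\begin{theorem}\label{thm:attractor}
Let $\gamma>0$ and $f\in H^{-1}_0$. Then $S(t)$ has a global attractor $\cA$ in $H^{-1}_0$.
\begin{enumerate}
\item The set $\cA-\partial^{-3}f$ is bounded in $H^4$, and has finite fractal dimension in $H^r$ for every $r<4$.
\item If $f\in H^s_0$ with $-1<s<0$, then $\cA$ is also the global attractor in $H^s_0$.
\end{enumerate}
\end{theorem}

Thus the attractor gains exactly three derivatives over the force. For $-1\le\sigma<1$, it is compact in $H^{\sigma+3}$ if $f\in H^\sigma$, and it is disjoint from $H^{\sigma+3}$ otherwise. Our last result shows that the phase space cannot be enlarged in the Sobolev scale, whatever the force.

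\begin{theorem}\label{thm:sharp}
Let $\gamma>0$, $f\in H^{-1}_0$, $s<-1$ and $T>0$. The map $(t,u_0)\mapsto S(t)u_0$, restricted to smooth $u_0$, has no continuous extension $[0,T]\times H^s_0\to\mathcal D'(\T)$.
\end{theorem}

We do not treat forces rougher than $H^{-1}$, and we give no explicit bound for the dimension of $\cA$.

\subsection{Previous results}

Fourier restriction methods give well-posedness of periodic KdV in $H^s$ for $s\ge-1/2$ \cite{Bourgain,KPV,CKSTT}. McConnell and Oh \cite{MO} reached $s>-2/3$ locally in time without integrability. The endpoint $H^{-1}$ is due to Kappeler and Topalov \cite{KT}, with a second proof by Killip and Vi\c{s}an \cite{KV}. Molinet \cite{Molinet} proved ill-posedness for $s<-1$, and Theorem~\ref{thm:sharp} is a counterpart of his result for \eqref{eq:main}.

For \eqref{eq:main}, finite-dimensional attractors at high regularity go back to Ghidaglia \cite{Gh88,Gh94}. Their regularity and the $L^2$ theory were developed in \cite{MR,Goubet,ET}. Below $L^2$, Tsugawa \cite{Tsugawa} treated $s>-3/8$. Li and Wu \cite{LW} treated data and force in $H^s$ for $s>-1/2$ and proved compactness of the attractor in $H^{s+3}$. Yang \cite{Yang} reached $s=-1/2$ with $f\in L^2$. Shan \cite{Shan} obtained the multivalued theory in $H^{-1}$ for $f\in L^2$ and identified its attractor with the $L^2$ attractor. We know of no earlier uniqueness theorem for \eqref{eq:main} with $s<-1/2$. The dissipative estimate in Section~\ref{sec:det} and the compactness argument for existence are taken from \cite{Shan}.

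Birkhoff coordinates were applied to damped and driven KdV by Kuksin and Piatnitski \cite{KuP}. The closest low-regularity result is that of Gassot and Laurens \cite{GL}, who used such coordinates for perturbations of order zero of the Benjamin--Ono equation. They absorb a loss in the frequencies by estimating differences in a weaker norm, whereas we improve the estimate for the actions. The idea that the moduli of the Fourier modes behave better than the modes themselves appears in the work of Takaoka and Tsutsumi \cite{TT} on mKdV. For perturbed KdV equations in $H^{-1}(\R)$, see \cite{Laurens,IL}.

\subsection{Proof strategy and organization}

Along a smooth solution, $\frac{\mathrm d}{\mathrm dt}I_n=DI_n[f]-\gamma DI_n[u]$. We prove that
\[
 DI_n(q)[q]=2I_n+DB^{\rm d}_n[K],\qquad DI_n(q)[f]=DB^{\rm f}_n[K]+R_n,
\]
where $B^{\rm d},B^{\rm f},R$ are smooth maps from $H^{-1}_0$ to $\ell^2$. The first formula is the central one. It comes from an identity for the KdV derivative of
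\[
 (\lambda-\mu)^{-2}\int\tr(M_\lambda M_\mu),
\]
where $M_\lambda$ is the normalized monodromy matrix of Hill's operator. This kernel is known as the generating function for second logarithmic derivatives of the tau function \cite{BDY,DYZ}. That fact suggested its use, but the proof does not involve tau functions. The factor $(\lambda-\mu)^{-2}$ provides the summability we need.

Section~\ref{sec:prelim} collects the spectral tools and the dissipative estimate. Theorem~\ref{thm:key} is proved in Section~\ref{sec:estimates}, and Theorems~\ref{thm:wp} and~\ref{thm:sharp} in Section~\ref{sec:traj}. In Section~\ref{sec:attractor} we apply the difference estimates to a complete trajectory and its time shift. This bounds $u_t$ on the attractor, and the equation then gives spatial regularity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Birkhoff coordinates}\label{sec:birkhoff}

The form $\varpi(h,k)=\int h\,\partial^{-1}k$ is antisymmetric on $L^2_0$ and identifies $H^{-1}_0$ with the dual of $L^2_0$. The next theorem is due to \cite{KP,KMT,KSeT,KM,KST}. All its parts are recorded in \cite[Theorems~1.1--1.2 and Section~2.2]{KM}. Our $\Psi_n$ is the coordinate $z_n$ of \cite{KM} divided by $\sqrt{2\pi n}$, and the sense of rotation is fixed by the linearization at zero.

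\begin{theorem}\label{thm:birkhoff}
There is a map $\Psi:H^{-1}_0\to\ell^2$ with the following properties.
\begin{enumerate}
\item For each $s\ge-1$ it is a real analytic diffeomorphism from $H^s_0$ onto $h^{s+1}$. Also $\Psi(0)=0$ and $D\Psi_n(0)[h]=\widehat h(n)/(2\pi n)$.
\item It is canonical: $D\Psi(0)^{-1}D\Psi(q)$ preserves $\varpi$ for $q\in L^2_0$. The actions $I_n=2\pi n|\Psi_n|^2$ have Hamiltonian vector fields $X_n=\partial_x\nabla I_n$ with $D\Psi_m[X_n]=i\delta_{mn}\Psi_n$.
\item On $H^2_0$ one has $D\Psi_n[K]=i\omega_n\Psi_n$. The $\omega_n$ are real analytic on $H^{-1}_0$ and depend only on the actions. The quantities $\omega_n^*=\omega_n-(2\pi n)^3$ are $O(n)$, locally uniformly on $H^{-1}_0$.
\item The map $\Psi-D\Psi(0):L^2_0\to h^2$ is real analytic.
\end{enumerate}
\end{theorem}

We regard functions of $q$ also as functions of $w=\Psi(q)$. By (i), finitely supported $w$ correspond to smooth potentials, and these are dense in every $H^s_0$.

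An \emph{ellipsoid} is a set $\cE=\{w:\sum a_n|w_n|^2\le1\}$ with $0<a_n\to\infty$. Every compact subset of $\ell^2$ lies in an ellipsoid. Ellipsoids are compact and convex, so smooth maps are Lipschitz on them.

\begin{lemma}\label{lem:Y}
For $f\in H^{-1}_0$, define a smooth map $Y:\ell^2\to\ell^2$ by
\[
 Y(\Psi(q))=D\Psi(q)[f-\gamma q]+\gamma\Psi(q).
\]
On every ellipsoid, the Lipschitz constant of $\Pi_N^\perp Y$ tends to zero as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $q\in L^2_0$ and $L=D\Psi(0)^{-1}D\Psi(q)$. By Theorem~\ref{thm:birkhoff}(iv), $L-1$ is compact on $L^2_0$, and so is $L^{-1}-1$. Since
$\varpi((L-1)h,k)=\varpi(h,(L^{-1}-1)k)$, the operator $L-1$ on $H^{-1}_0$ is the transpose of a compact operator. By density, $D\Psi(q)-D\Psi(0):H^{-1}_0\to\ell^2$ is compact for every $q\in H^{-1}_0$. The derivative of $Y\circ\Psi$ is $D^2\Psi(q)[f-\gamma q,\,\cdot\,]$. It is a norm limit of difference quotients of $D\Psi$, hence compact. Thus the operator norms of $\Pi_N^\perp DY(w)$ decrease to zero for each $w$. By Dini's theorem they do so uniformly on ellipsoids.
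\end{proof}

\subsection{Hill's operator}

Let $E_{21}$ be the $2\times2$ matrix whose only nonzero entry is a $1$ in position $(2,1)$. For smooth $q$, possibly complex, let $\Phi(y,x)$ be the propagator from $x$ to $y$ of the system $\xi'=U_\lambda\xi$, where
\[
 U_\lambda=\begin{pmatrix}0&1\\q-\lambda&0\end{pmatrix}.
\]
Set $T_\lambda(x)=\Phi(x+1,x)$ and $\Delta(\lambda)=\tr T_\lambda(x)$. Variation of constants gives
\begin{equation}\label{eq:DT}
 DT_\lambda(x)[h]=\int_x^{x+1}\Phi(x+1,y)\,h(y)E_{21}\,\Phi(y,x)\dd y,
 \qquad D\Delta[h]=\int h\,(T_\lambda)_{12}.
\end{equation}
For rough $q$ we use the quasi-derivative, as in \cite{SS}. With $v=\partial^{-1}q$, the substitution $\xi=G\tilde\xi$ replaces $U_\lambda$ by $\wt U_\lambda$, where
\[
 G=\begin{pmatrix}1&0\\v&1\end{pmatrix},\qquad
 \wt U_\lambda=\begin{pmatrix}v&1\\-\lambda-v^2&-v\end{pmatrix}.
\]
The entries of $\wt U_\lambda$ are integrable when $v\in L^2$. Hence $\wt T_\lambda=G^{-1}T_\lambda G$ extends to a holomorphic function of $\lambda$ and of complex mean-zero $q\in H^{-1}$, with values in continuous functions of $x$.

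For $q\in H^{-1}_0$ the zeros of $\Delta^2-4$ are $\lambda_0^+<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\cdots$, and $\lambda_n^\pm=\pi^2n^2+o(n)$ \cite[Section~2.1]{KM}. The $n$th gap is $[\lambda_n^-,\lambda_n^+]$, where we put $\lambda_0^-=\lambda_0^+$. The root $\rt$ is holomorphic off $(-\infty,\lambda_0^+]$ and the gaps, and is fixed by $i\rt>0$ on $(\lambda_0^+,\lambda_1^-)$. For nearby complex $q$ it is defined by continuation. Put
\[
 M_\lambda=\frac{T_\lambda-\Delta/2}{\rt},\qquad
 \wt M_\lambda=\frac{\wt T_\lambda-\Delta/2}{\rt}
 =\begin{pmatrix}p_\lambda&g_\lambda\\r_\lambda&-p_\lambda\end{pmatrix}.
\]
For smooth $q$ we have $g_\lambda=(M_\lambda)_{12}$, $M_\lambda'=[U_\lambda,M_\lambda]$ and $\wt M_\lambda'=[\wt U_\lambda,\wt M_\lambda]$. Let $\Lambda_k=\operatorname{diag}(1,k)$.

\begin{lemma}\label{lem:contours}
For every $q_0\in H^{-1}_0$ there are a complex ball $\cU$ about $q_0$ and positively oriented contours $\Gamma_n,\Gamma_n'$, $n\ge0$, with $\Gamma_n'$ inside $\Gamma_n$, such that the following hold uniformly for $q\in\cU$.
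\begin{enumerate}
\item For real $q$, both contours enclose the $n$th gap and no other. They have length $O(\jp n)$ and lie within distance $O(\jp n)$ of $\pi^2n^2$. If $\lambda\in\Gamma_n$ and $\mu$ is on or inside $\Gamma_m'$, then $|\lambda-\mu|\gtrsim(n+m)\jp{n-m}$.
\item On $\Gamma_n\cup\Gamma_n'$ we have $|\Delta|+\jp n|\partial_\lambda\Delta|\lesssim1\lesssim|\Delta^2-4|$.
\item For $n\ge1$ there are matrices $M_n^0(\lambda)$, holomorphic on and inside $\Gamma_n$ and independent of $x$ and $q$, and functions $e_n(x)=e_n(x;q)$, such that on $\Gamma_n\cup\Gamma_n'$
\[
 |\Lambda_n^{-1}\wt M_\lambda\Lambda_n|\lesssim1,\qquad
 |\Lambda_n^{-1}(\wt M_\lambda-M_n^0)\Lambda_n|\lesssim e_n(x),\qquad
 \sup_x\sum_{n\ge1}e_n(x)^2\lesssim1.
\]
\end{enumerate}
Moreover, $|(\wt T_\lambda)_{12}|\lesssim\jp n^{-1}$ on $\Gamma_n$, uniformly for potentials in any bounded subset of $H^{-1}_0$.
\end{lemma}

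\begin{proof}
Let $n\ge1$ and $\lambda=k^2$ with $|k-\pi n|\le2$. In this paragraph constants depend only on $\norm v_{L^2}$. We have
\[
 \Lambda_k^{-1}\wt U_\lambda\Lambda_k=k\sJ+v\sigma_3-k^{-1}v^2E_{21},\qquad
 \sJ=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
 \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Write the propagator of this system from $x$ to $y\in[x,x+1]$ as $e^{k(y-x)\sJ}\Xi(y)$. Since $\sJ$ and $\sigma_3$ anticommute, $\partial_y\Xi=(A+A_1)\Xi$, with $A(y)=v(y)e^{-2k(y-x)\sJ}\sigma_3$ and $\norm{A_1}_{L^1}\lesssim1/n$. So $\Xi$ is bounded. This bounds $\Delta$ and $k(\wt T_\lambda)_{12}$. With $\mathsf A(y)=\int_x^yA$ we have
\[
 \Xi(y)-1-\mathsf A(y)=\int_x^y\bigl(A(\Xi-1-\mathsf A)+A\mathsf A+A_1\Xi\bigr).
\]
Gronwall's inequality gives $|\Xi(x+1)-1|\lesssim|\mathsf A(x+1)|+\norm{\mathsf A}_{L^2(x,x+1)}+1/n$. Define
\[
 a_j(x,y)=\int_x^yv(t)e^{2\pi ijt}\dd t,\qquad
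 e_n(x)=\frac1n+\sum_{j=\pm n}\bigl(|a_j(x,x+1)|+\norm{a_j(x,\cdot)}_{L^2(x,x+1)}\bigr).
\]
The entries of $\mathsf A$ are combinations of $\int_x^yv(t)e^{\pm2ik(t-x)}\dd t$. One integration by parts removes the slowly varying factor $e^{\pm2i(k-\pi n)(t-x)}$, and we obtain
\begin{equation}\label{eq:Tasym}
 \Lambda_k^{-1}\wt T_\lambda(x)\Lambda_k=\cos k+\sJ\sin k+O(e_n(x)).
\end{equation}
Bessel's inequality gives $\sum_j|a_j(x,y)|^2\le\norm v_{L^2}^2$, so $\sum_ne_n(x)^2\lesssim1$.

At $q_0$, the Riemann--Lebesgue lemma gives $a_j\to0$ uniformly in $x,y$. A change of $v$ changes $a_j$ by at most its $L^2$ norm. Hence $\sup_xe_n$ is as small as we wish for all $n>n_0$ and $q\in\cU$, if $n_0$ is large and $\cU$ is small. For $n>n_0$, let $\Gamma_n$ and $\Gamma_n'$ be the images of the circles $|k-\pi n|=1$ and $|k-\pi n|=1/2$. On the closed annulus between them $|\sin k|\gtrsim1$. There \eqref{eq:Tasym} gives $\rt=\pm2i\sin k+O(e_n(x))$, and by connectedness the sign depends only on $n$. This proves (iii) with $M_n^0=\pm\Lambda_k\sJ\Lambda_k^{-1}/(2i)$. Cauchy's estimate for $\partial_\lambda\Delta$ completes (ii).

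For $n\le n_0$, take two nested contours close to the $n$th gap of $q_0$, set $M_n^0=0$, and shrink $\cU$. Then (ii) and (iii) hold by continuity, since $e_n\ge1/n_0$. Property (i) holds at $q_0$ for large $n_0$. It persists because no zero of $\Delta^2-4$ crosses a contour. The last assertion was shown above for $n>n_0$, and for $n\le n_0$ it follows from Gronwall's inequality for $\wt U_\lambda$.
\end{proof}

We also need the following known facts. For (i)--(iii) see \cite[Chapter~III and Appendices~B, D, F]{KP} and \cite{MT}. Part (iv) is the frequency formula of Kappeler and Molnar \cite{KM}.

\begin{theorem}\label{thm:spectral}
Let $q$ be smooth and real with mean zero. For $n\ge1$ set $F_n(\lambda)=\int_{\lambda_n^+}^\lambda\partial_\lambda\Delta/\rt$.
\begin{enumerate}
\item $F_n$ is single-valued around the $n$th gap, $2\cosh F_n=(-1)^n\Delta$, and $I_n=-\frac1\pi\oint_{\Gamma_n}F_n\dd\lambda$. The $n$th gap is a point exactly when $I_n=0$, and $F_n$ is then holomorphic inside $\Gamma_n$. Two potentials have the same $\Delta$ exactly when they have the same actions.
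\item There are points $\sigma_m^n$ in the $m$th gap, $m\ne n$, such that
\[
 \psi_n(\lambda)=\frac2{\pi n}\prod_{m\ge1,\,m\ne n}\frac{\sigma^n_m-\lambda}{\pi^2m^2},
 \qquad \zeta_n=\frac{\psi_n}{\rt}
\]
satisfy $\oint_{\Gamma_m}\zeta_n\dd\lambda=2\pi\delta_{mn}$ for $m\ge1$. If $I_n>0$, then $\partial\Delta/\partial I_n=-\psi_n/2$. Also
\[
 \Delta^2-4=4(\lambda_0^+-\lambda)\prod_{m\ge1}\frac{(\lambda_m^+-\lambda)(\lambda_m^--\lambda)}{\pi^4m^4}.
\]
\item Given a point $\mu_m$ in the $m$th gap for each $m\ge1$, there is a potential in $L^2_0$ with the same $\Delta$ for which $(T_\lambda(0))_{12}=\prod_{m\ge1}(\mu_m-\lambda)/(\pi^2m^2)$.
\item $\omega_n^*=-12\sum_{k\ge1}k\oint_{\Gamma_k}F_k^2\zeta_n\dd\lambda$.
\end{enumerate}
\end{theorem}

By (i), $DF_n=D\Delta/\rt$ on $\Gamma_n$. With \eqref{eq:DT} this gives
\begin{equation}\label{eq:gradI}
 DI_n[h]=-\frac1\pi\oint_{\Gamma_n}\Bigl(\int hg_\lambda\Bigr)\dd\lambda,
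 \qquad X_m=-\frac1\pi\oint_{\Gamma_m'}g_\mu'\dd\mu .
\end{equation}

\subsection{Perturbation determinant}\label{sec:det}

The next lemma is the dissipative estimate of \cite[Theorem~3.2]{Shan}. We state its hypothesis in the weighted norm, which is needed for rough forces, and we recall the proof.

\begin{lemma}\label{lem:diss}
There is an absolute constant $c_0>0$ with the following property. Let $u$ be a smooth solution of \eqref{eq:main} with smooth force, and let $\kappa\ge1$ satisfy
\begin{equation}\label{eq:small}
 \norm{u(0)}_{H^{-1}_\kappa}^2+\gamma^{-2}\norm f_{H^{-1}_\kappa}^2<c_0\kappa .
\end{equation}
Then for $-1\le s<0$ and $t\ge0$,
\begin{equation}\label{eq:diss}
 \norm{u(t)}_{H^s_\kappa}^2\le C_s\bigl(e^{-c_0\gamma t}\norm{u(0)}_{H^s_\kappa}^2+\gamma^{-2}\norm f_{H^s_\kappa}^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $A(q)=(\kappa^2-\partial_x^2)^{-1/2}q(\kappa^2-\partial_x^2)^{-1/2}$ and $\alpha=\tr(A-\log(1+A))$. By \cite{KVZ}, the Hilbert--Schmidt norm satisfies $\norm{A(q)}_{\HS}^2\simeq\kappa^{-1}\norm q_{H^{-1}_\kappa}^2$. Where $\norm A_{\HS}\le1/4$, the quantity $\alpha$ is comparable to $\norm A_{\HS}^2$ and is conserved by KdV. While $A=A(u(t))$ stays in this region,
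\[
 \frac{\mathrm d\alpha}{\mathrm dt}=\tr\bigl(A(1+A)^{-1}(A(f)-\gamma A)\bigr)
 \le-c\gamma\alpha+C\gamma^{-1}\norm{A(f)}_{\HS}^2 .
\]
This gives \eqref{eq:diss} for $s=-1$, and hence $\norm A_{\HS}^2\lesssim c_0$. For small $c_0$ the solution never leaves the region. Condition \eqref{eq:small} persists when $\kappa$ increases, so the case $-1<s<0$ follows from
$\norm q_{H^s_\kappa}^2\simeq_s\int_\kappa^\infty\nu^{2s+1}\norm q_{H^{-1}_\nu}^2\dd\nu$.
\end{proof}

For $s<0$, the norm $\norm q_{H^s_\kappa}$ controls the $H^s$ norm of the modes $|n|\ge\kappa$. A bounded subset of $H^s_0$ is therefore relatively compact exactly when this norm tends to zero uniformly on it as $\kappa\to\infty$.

\section{Estimates for the actions and frequencies}\label{sec:estimates}

We use twice a standard fact: a bounded map from a complex ball into $\ell^2$ or $\ell^2(\ell^1)$ whose coordinates are holomorphic is itself holomorphic.

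\subsection{The damping term}

We start with the algebraic identity behind the proof.

\begin{lemma}\label{lem:identity}
Let $q$ be smooth, and let $\lambda\ne\mu$ be points where $\Delta^2\ne4$. Then
\begin{equation}\label{eq:g}
 g_\lambda'''=4(q-\lambda)g_\lambda'+2q'g_\lambda,\qquad
 Dg_\lambda[K]=(2q+4\lambda)g_\lambda'-2q'g_\lambda,
\end{equation}
and
\begin{equation}\label{eq:identity}
 D\Bigl(\int\tr(M_\lambda M_\mu)\Bigr)[K]
 =12(\lambda-\mu)^2\,D\Bigl(\int qg_\lambda\Bigr)[g_\mu'].
\end{equation}
\end{lemma}

\begin{proof}
For a smooth periodic function $b$, set
\[
 V_\lambda[b]=\begin{pmatrix}-b'/2&b\\(q-\lambda)b-b''/2&b'/2\end{pmatrix},
 \qquad \cL_\lambda b=-\tfrac12b'''+2(q-\lambda)b'+q'b .
\]
Direct multiplication gives $V_\lambda[b]'-[U_\lambda,V_\lambda[b]]=(\cL_\lambda b)E_{21}$. The first row of $M_\lambda'=[U_\lambda,M_\lambda]$ shows that $M_\lambda=V_\lambda[g_\lambda]$. Hence $\cL_\lambda g_\lambda=0$, which is the first formula in \eqref{eq:g}. Equivalently, $c_\lambda=(M_\lambda)_{21}$ satisfies $c_\lambda'=-(q-\lambda)g_\lambda'$.

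If $h=\cL_\lambda b$, the first integrand in \eqref{eq:DT} is the $y$-derivative of $\Phi(x+1,y)V_\lambda[b](y)\Phi(y,x)$. Thus $DT_\lambda[h]=[V_\lambda[b],T_\lambda]$, and
\begin{equation}\label{eq:lax}
 D\Delta(\lambda)[h]=0,\qquad DM_\lambda[h]=[V_\lambda[b],M_\lambda],\qquad
 Dg_\lambda[h]=bg_\lambda'-b'g_\lambda .
\end{equation}
Since $\cL_\lambda(2q+4\lambda)=K(q)$, this proves the second formula in \eqref{eq:g}.

Next, $\cL_\lambda g_\mu=2(\mu-\lambda)g_\mu'$. Put $W=g_\lambda'g_\mu-g_\lambda g_\mu'$. Then \eqref{eq:lax} and \eqref{eq:DT} give $\int g_\lambda g_\mu'=0$ and $Dg_\lambda[g_\mu']=W/(2(\mu-\lambda))$. Therefore $\int W=0$ and
\begin{equation}\label{eq:rhs}
 D\Bigl(\int qg_\lambda\Bigr)[g_\mu']=\frac1{2(\mu-\lambda)}\int qW .
\end{equation}

On the other hand, \eqref{eq:lax} shows that $D\tr(M_\lambda M_\mu)[K]$ is the trace of the product of $[M_\lambda,M_\mu]$ with
\[
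 V_\lambda[2q+4\lambda]-V_\mu[2q+4\mu]
 =(\lambda-\mu)\begin{pmatrix}0&4\\2q-4\lambda-4\mu&0\end{pmatrix}.
\]
The $(1,2)$ entry of the commutator is $-W$. Its $(2,1)$ entry is $g_\lambda'c_\mu-g_\mu'c_\lambda$, and integration by parts gives
\[
 \int(g_\lambda'c_\mu-g_\mu'c_\lambda)
 =\int\bigl((q-\mu)g_\lambda g_\mu'-(q-\lambda)g_\lambda'g_\mu\bigr)=-\int qW .
\]
So the left side of \eqref{eq:identity} equals $6(\mu-\lambda)\int qW$. Comparison with \eqref{eq:rhs} finishes the proof.
\end{proof}

\begin{proposition}\label{prop:damping}
There is a smooth map $B^{\rm d}:H^{-1}_0\to\ell^2$ such that, for all smooth $q$ with mean zero,
\begin{equation}\label{eq:damping}
 DI_n(q)[q]=2I_n(q)+DB^{\rm d}_n(q)[K(q)],\qquad n\ge1.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the angular derivatives.} Let $E_n(q)=DI_n(q)[q]$. For $n,m\ge1$ and $q$ in a ball $\cU$ from Lemma~\ref{lem:contours}, set
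\[
 Q_{nm}(q)=\frac1{12\pi^2}\oint_{\Gamma_n}\oint_{\Gamma_m'}
 \Bigl(\int\tr(\wt M_\lambda\wt M_\mu)\Bigr)\frac{\mathrm d\mu\dd\lambda}{(\lambda-\mu)^2}.
\]
For real $q$ the value does not depend on the choice of contours, so $Q_{nm}$ is defined on all of $H^{-1}_0$. The matrix $G$ does not depend on $\lambda$, so for smooth $q$ the trace equals $\tr(M_\lambda M_\mu)$. Thus \eqref{eq:gradI} and \eqref{eq:identity} give
\begin{equation}\label{eq:EQ}
 DE_n[X_m]=DQ_{nm}[K]\qquad\text{for smooth }q.
\end{equation}

\emph{Step 2: summability.} Since $\lambda$ is outside $\Gamma_m'$, Cauchy's theorem lets us replace $\wt M_\mu$ by $\wt M_\mu-M_m^0(\mu)$. By Lemma~\ref{lem:contours}(iii), the trace is then $O\bigl((n/m+m/n)e_m(x)\bigr)$. By Lemma~\ref{lem:contours}(i),
\[
 |Q_{nm}|\lesssim\frac{nm\,(n/m+m/n)}{(n+m)^2\jp{n-m}^2}\int e_m
 \le\jp{n-m}^{-2}\int e_m .
\]
Young's inequality gives $\sum_n(\sum_m|Q_{nm}|)^2\lesssim1$ on $\cU$. Hence $Q:H^{-1}_0\to\ell^2(\ell^1)$ is smooth.

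\emph{Step 3: integration over the torus.} Let $\mathbb E$ denote the average over $\theta\in[-\pi,\pi]^\N$ with respect to the uniform product measure, and let $e^{i\theta}w=(e^{i\theta_m}w_m)_m$. Define
\[
 B^{\rm d}_n(w)=-\mathbb E\int_0^1\sum_{m\ge1}\theta_m\,Q_{nm}(e^{i\tau\theta}w)\dd\tau .
\]
The rotations are isometries of $\ell^2$, and the orbit of any $w$ under them is compact. Each derivative of $Q$ is bounded in a neighborhood of this orbit. We may therefore differentiate under the integrals any number of times, and $B^{\rm d}$ is smooth with values in $\ell^2$.

Let $w$ be finitely supported. The field $K$ is $(i\omega_mw_m)_m$ in these coordinates, and it commutes with rotations. Only finitely many $X_m$ are nonzero. By \eqref{eq:EQ},
\[
 DB^{\rm d}_n[K](w)=-\mathbb E\int_0^1\frac{\mathrm d}{\mathrm d\tau}E_n(e^{i\tau\theta}w)\dd\tau
 =E_n(w)-\mathbb E\,E_n(e^{i\theta}w).
\]
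To compute the average, freeze all coordinates except $w_n=\rho e^{i\vartheta}$, and write $q=q(\rho,\vartheta)$. Then $X_n=q_\vartheta$, so $DI_n[h]=\varpi(h,q_\vartheta)$ and $E_n=\varpi(q,q_\vartheta)$. Integration by parts in $\vartheta$ gives
\[
 \partial_\rho\int_0^{2\pi}E_n\dd\vartheta
 =2\int_0^{2\pi}\varpi(q_\rho,q_\vartheta)\dd\vartheta=4\pi\,\partial_\rho I_n .
\]
Both $E_n$ and $I_n$ vanish at $\rho=0$, so the average of $E_n$ is $2I_n$. This proves \eqref{eq:damping} for finitely supported $w$. Both sides are continuous on $H^2_0$, where such potentials are dense.
\end{proof}

\subsection{The forcing term}

\begin{proposition}\label{prop:forcing}
For $f\in H^{-1}_0$ there are smooth maps $B^{\rm f},R:H^{-1}_0\to\ell^2$ such that, for all smooth $q$ with mean zero,
\begin{equation}\label{eq:forcing}
 DI_n(q)[f]=DB^{\rm f}_n(q)[K(q)]+R_n(q),\qquad n\ge1.
\end{equation}
\end{proposition}

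\begin{proof}
Let $\phi=\partial^{-1}f\in L^2$, and let $\phi^*\in L^2(\T)$ be the Hardy--Littlewood maximal function of its periodic extension. Put
\[
 \chi=\chi_n=(4\pi^2n^2-\partial_x^2)^{-1}\phi
 =\frac1{4\pi n}\int_\R e^{-2\pi n|y|}\phi(\cdot-y)\dd y .
\]
Then $f=-\chi'''+4\pi^2n^2\chi'$, and almost everywhere
\begin{equation}\label{eq:chi}
 n^2|\chi|+n|\chi'|+|\chi''|\lesssim\phi^*,\qquad n|\chi|+|\chi'|\lesssim\norm\phi_{L^2}.
\end{equation}

Let $q$ be smooth, and drop the subscript $\lambda$. By \eqref{eq:g}, $g'''-4\lambda g'=-2Dg[K]+8qg'-2q'g$. Hence
\begin{equation}\label{eq:fg}
 \int fg+2\int\chi\,Dg[K]=\int\bigl(10\chi qg'+2\chi'qg+4(\pi^2n^2-\lambda)\chi'g\bigr).
\end{equation}
We now eliminate $q=v'$. The equation for $\wt M$ gives $g'=2(vg-p)$ and $p'=r+(\lambda+v^2)g$. It follows that
\[
 qg'=(v^2g-2vp)'+2v^2p+2v(r+\lambda g),\qquad qg=(vg)'-2v(vg-p).
\]
The terms $v^3g$ have cancelled in the first formula. So the right side of \eqref{eq:fg} equals $\int(h_1g+h_2p+h_3r)$, where
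\begin{gather*}
 h_1=20\lambda v\chi-2v\chi''-14v^2\chi'+4(\pi^2n^2-\lambda)\chi',\\
 h_2=20v^2\chi+24v\chi',\qquad h_3=20v\chi .
\end{gather*}
By \eqref{eq:gradI}, formula \eqref{eq:forcing} holds with
\[
 B^{\rm f}_n=\frac2\pi\oint_{\Gamma_n}\Bigl(\int\chi_ng\Bigr)\dd\lambda,\qquad
 R_n=-\frac1\pi\oint_{\Gamma_n}\Bigl(\int(h_1g+h_2p+h_3r)\Bigr)\dd\lambda .
\]
These expressions are holomorphic on each ball $\cU$, and for real $q$ they do not depend on the contours.

On $\Gamma_n$ we have $|\lambda-\pi^2n^2|\lesssim n$, so \eqref{eq:chi} gives
\[
 |h_1|+n|h_2|+n^2|h_3|\lesssim h_*:=(1+|v|)\phi^*+\norm\phi_{L^2}|v|^2 .
\]
The function $h_*$ does not depend on $n$, and it is bounded in $L^1$ for $q\in\cU$. Since the $h_j$ are polynomials in $\lambda$, we may subtract the entries of $M_n^0$ from $g,p,r$. The differences are $O(e_n/n)$, $O(e_n)$ and $O(ne_n)$ respectively, and $\Gamma_n$ has length $O(n)$. Therefore
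\[
 |R_n|\lesssim\int h_*e_n,\qquad |B_n^{\rm f}|\lesssim\norm\phi_{L^2}\int e_n .
\]
Minkowski's inequality and $\sup_x\sum e_n(x)^2\lesssim1$ show that both sequences are bounded in $\ell^2$ on $\cU$. Hence both maps are smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}\textup{(i)}]
Set $P=\gamma B^{\rm d}-B^{\rm f}$. Since $DI_n[K]=0$, the two propositions give
\[
 DI_n[K-\gamma q+f]=-2\gamma I_n+R_n-DP_n[K].
\]
Thus \eqref{eq:balance} holds with $Z(q)=R(q)+2\gamma P(q)+DP(q)[f-\gamma q]$.
\end{proof}

\subsection{The frequencies}

\begin{proof}[Proof of Theorem~\ref{thm:key}\textup{(ii)}]
Choose an ellipsoid $\cE\supset\Psi(\cQ)$. Cover $\Psi^{-1}(\cE)$ by finitely many of the balls in Lemma~\ref{lem:contours}, so that all constants below depend only on $\cE$. Put $\beta(j)=\jp j^{-1}$ for $j\in\Z$, and $\partial_m=\partial/\partial I_m$. We claim that
\begin{equation}\label{eq:hessian}
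 |\partial_m\omega_n|\lesssim(\beta*\beta*\beta)(n-m),\qquad 1\le n,m\le N,
\end{equation}
at every $w\in\cE$ whose support is exactly $\{1,\dots,N\}$, uniformly in $N$.

First we bound $\psi_n$. Apply Theorem~\ref{thm:spectral}(iii) with $\mu_j=\sigma_j^n$ for $j\ne n$ and $\mu_n=\lambda_n^+$. The resulting potential has the same actions, so it lies in $\Psi^{-1}(\cE)$. For it, $\psi_n=2\pi n\,(T_\lambda(0))_{12}/(\mu_n-\lambda)$. Lemma~\ref{lem:contours} and the maximum principle give
\begin{equation}\label{eq:psi}
 |\psi_n|\lesssim\jp k^{-1}\beta(n-k)\qquad\text{on and inside }\Gamma_k,\quad k\ge0 .
\end{equation}
The same bound holds for $\zeta_n$ on $\Gamma_k$, $k\ge1$. Also $|F_k|\lesssim1$ on $\Gamma_k$. Indeed $|F_k|\le\pi$ where $\Gamma_k$ crosses a spectral band, and $|\partial_\lambda F_k|\lesssim1/k$ along $\Gamma_k$.

The zeros of
\[
 \cP(\lambda)=(\lambda_0^+-\lambda)\prod_{j=1}^N(\lambda_j^+-\lambda)(\lambda_j^--\lambda)
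\]
are simple, so they depend smoothly on $I_1,\dots,I_N$. The factors of the closed gaps cancel in $\zeta_n$. Hence the functions $\zeta_l\sqrt{\cP}$, $l\le N$, are polynomials of degree less than $N$. By the period conditions they form a basis of such polynomials, and they depend smoothly on the actions. Consequently
\[
 \partial_m\zeta_n=\sum_{l=1}^Nc_l\zeta_l-\rho_m\zeta_n,\qquad
 \rho_m=\frac{\partial_m\cP}{2\cP},\qquad
 c_l=\frac1{2\pi}\oint_{\Gamma_l}\rho_m\zeta_n\dd\lambda .
\]
The formula for $c_l$ holds because the periods of $\zeta_n$ are constant. In Theorem~\ref{thm:spectral}(iv) the terms with $k>N$ vanish, and $\partial_mF_k=-\zeta_m/2$. Differentiating that formula gives
\begin{equation}\label{eq:domega}
 \partial_m\omega_n=\sum_{k=1}^N\oint_{\Gamma_k}
 \Bigl(12kF_k\zeta_m+\bigl(12kF_k^2+\tfrac1{2\pi}\omega_k^*\bigr)\rho_m\Bigr)\zeta_n\dd\lambda .
\end{equation}

The rational function $\rho_m$ vanishes at infinity. Inside $\Gamma_j'$, $0\le j\le N$, it has the same principal parts as $\Delta\,\partial_m\Delta/(\Delta^2-4)$. So for $\lambda\in\Gamma_k$,
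\[
 \rho_m(\lambda)=-\frac1{4\pi i}\sum_{j=0}^N\oint_{\Gamma_j'}
 \frac{\Delta(\mu)\psi_m(\mu)}{\Delta(\mu)^2-4}\,\frac{\mathrm d\mu}{\lambda-\mu}.
\]
By \eqref{eq:psi} and Lemma~\ref{lem:contours}, $|\rho_m|\lesssim k^{-1}(\beta*\beta)(m-k)$ on $\Gamma_k$. Since $|\omega_k^*|\lesssim k$ and $\beta\le\beta*\beta$, the $k$th term of \eqref{eq:domega} is $O\bigl((\beta*\beta)(m-k)\beta(n-k)\bigr)$. This proves \eqref{eq:hessian}.

Because $\beta\in\ell^{6/5}(\Z)$, Young's inequality gives $\beta*\beta*\beta\in\ell^2(\Z)$. The action vectors of $\Pi_N\cE$ form a simplex, and \eqref{eq:hessian} holds in its interior. By convexity and continuity,
\[
 |\omega_n(\Pi_Nw)-\omega_n(\Pi_N\tilde w)|
 \lesssim\Bigl(\sum_{m\le N}|I_m(w)-I_m(\tilde w)|^2\Bigr)^{1/2}
\]
for $w,\tilde w\in\cE$ and $n\le N$. Let $N\to\infty$ with $n$ fixed.
\end{proof}

\section{Trajectories and the solution semigroup}\label{sec:traj}

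\subsection{Uniqueness}

Fix $f\in H^{-1}_0$. Call a continuous path $u$ in $H^{-1}_0$ \emph{admissible} if, for each $n$, the functions $w_n=\Psi_n(u)$ and $J_n(u)$ are $C^1$ in time and
\begin{equation}\label{eq:adm}
 \frac{\mathrm d}{\mathrm dt}w_n=(i\omega_n(u)-\gamma)w_n+Y_n(w),\qquad
 \frac{\mathrm d}{\mathrm dt}J_n(u)=-2\gamma J_n(u)+Z_n(u).
\end{equation}

\begin{lemma}\label{lem:limit}
Every limit path is admissible.
\end{lemma}

\begin{proof}
Let $\Theta$ be $\Psi_n$ or $J_n$, and let $b$ be the corresponding right side in \eqref{eq:adm}. Then $b$ is continuous on $H^{-1}_0$. Take $u_j$ as in Definition~\ref{def:limit}, with piecewise constant force $f_j(t)$. On each piece, Theorem~\ref{thm:birkhoff}(iii) or \eqref{eq:balance} gives
\[
 \frac{\mathrm d}{\mathrm dt}\Theta(u_j)=b(u_j)+D\Theta(u_j)[f_j-f].
\]
Since $u([0,T])$ is compact, $b(u_j)\to b(u)$ uniformly, and $D\Theta$ is bounded on some $\varepsilon$-neighborhood of this set. So the last term tends to zero uniformly. For large $j$, both values of $u_j$ at a jump time $t$ lie in the $\varepsilon$-ball about $u(t)$. The jumps of $\Theta(u_j)$ are then bounded by a fixed multiple of those of $u_j$, and their sum tends to zero. In the limit, $\Theta(u(t))-\Theta(u(0))=\int_0^tb(u(\tau))\dd\tau$.
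\end{proof}

Let $u,\tilde u$ be admissible paths whose coordinates $w,\tilde w$ lie in an ellipsoid $\cE$. We write $\delta$ for the difference between the values of a quantity on the two paths. Since the frequencies are real, \eqref{eq:adm} gives, for $t_0\le t$,
\begin{align}
 \delta I_n(t)&=-\delta P_n(t)+e^{-2\gamma(t-t_0)}\delta J_n(t_0)
   +\int_{t_0}^te^{-2\gamma(t-\tau)}\delta Z_n\dd\tau,\label{eq:dI}\\
 |\delta w_n(t)|&\le e^{-\gamma(t-t_0)}|\delta w_n(t_0)|
   +\int_{t_0}^te^{-\gamma(t-\tau)}\bigl(|\delta\omega_n||\tilde w_n|+|\delta Y_n|\bigr)\dd\tau .\label{eq:dw}
\end{align}

\begin{proposition}\label{prop:unique}
Two admissible paths on $[0,T]$ with the same initial value coincide.
\end{proposition}

\begin{proof}
Both images are compact, so a common ellipsoid exists. Take $t_0=0$ and put $\eta(t)=\sup_{0\le\tau\le t}\norm{\delta w(\tau)}$. The maps $P,Z,Y$ are Lipschitz from $\cE$ to $\ell^2$. So \eqref{eq:dI} shows that $\delta I(t)\in\ell^2$, with $\norm{\delta I(t)}\le C\eta(t)$. By \eqref{eq:freq}, $\sup_n|\delta\omega_n(t)|\le C\eta(t)$. Taking the $\ell^2$ norm in \eqref{eq:dw}, we get $\eta(t)\le C\int_0^t\eta(\tau)\dd\tau$. Hence $\eta=0$.
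\end{proof}

\subsection{Existence and continuous dependence}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Let $(u_{0,j},f_j)$ be smooth pairs converging to $(u_0,f)$ in $H^s_0\times H^s_0$, with solutions $u_j$. For large $\kappa$, condition \eqref{eq:small} holds for all $j$. The right side of \eqref{eq:diss} tends to zero as $\kappa\to\infty$, uniformly in $j$ and $t$. So all $u_j(t)$ lie in one compact set $\cQ\subset H^s_0$.

For each $n$, the derivative of $\Psi_n(u_j(t))$ is $i\omega_n\Psi_n+D\Psi_n[f_j-\gamma u_j]$, which is bounded uniformly in $j$ and $t$. The functions $\Psi_n$ are continuous on $\cQ$ and separate its points. By compactness, they determine its uniform structure. Thus the $u_j$ are equicontinuous in $H^s$, and they form a relatively compact family in $C([0,T];H^s_0)$.

Every subsequential limit is a limit path starting at $u_0$. By Lemma~\ref{lem:limit} and Proposition~\ref{prop:unique}, there is at most one such path. So the whole sequence converges, and the limit does not depend on the approximation. This defines the extension and proves the assertion on limit paths. Time shifts of admissible paths are admissible, which gives the semigroup law.

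Finally, consider any convergent sequence of pairs in $H^s_0\times H^s_0$. Replace the $j$th pair by a smooth pair so that both the pair and its solution move by less than $1/j$. The convergence just proved then gives continuity.
\end{proof}

\subsection{Failure below \texorpdfstring{$H^{-1}$}{H-1}}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\varphi(w)=\widehat q(1)$, where $q=\Psi^{-1}(w)$. This is a smooth function on $\ell^2$. For $N\ge2$, let $w^N(a,b)$ have entries $a,b$ in positions $N,N+1$ and zeros elsewhere. We claim that near zero, uniformly in $N$,
\begin{equation}\label{eq:taylor}
 \varphi(w^N(a,b))=2\bar ab+O(|a|^3+|b|^3).
\end{equation}
The remainder in Taylor's formula is uniform because $\varphi$ is smooth on $\ell^2$. The linear term vanishes by Theorem~\ref{thm:birkhoff}(i). To find the quadratic term, use Theorem~\ref{thm:birkhoff}(iii) in the form
\[
 D\varphi(w)[(i\omega_nw_n)_n]-8\pi^3i\,\varphi(w)=6\pi i\,\widehat{q^2}(1),
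 \qquad w=w^N(a,b).
\]
The quadratic part of the right side is $48\pi^3iN(N+1)\bar ab$. On the left, each quadratic monomial in $a,\bar a,b,\bar b$ is multiplied by $8\pi^3i(\nu-1)$, where $\nu$ is a sum of two numbers from $\{\pm N^3,\pm(N+1)^3\}$. We always have $\nu\ne1$, and $\nu-1=3N(N+1)$ for $\bar ab$. This proves \eqref{eq:taylor}.

Fix a small $\varepsilon>0$, and set
\[
 q_N=\Psi^{-1}(w^N(\varepsilon,\varepsilon)),\qquad
 t_N=\frac{\pi}{8\pi^3((N+1)^3-N^3)},\qquad w(t)=\Psi(S(t)q_N).
\]
On the ball $\norm w\le2\varepsilon$, the map $Y$ is bounded, $\varphi$ is Lipschitz, and $|\omega_n^*|\lesssim n$. By \eqref{eq:adm}, $w(t)$ stays in this ball up to time $t_N$ when $N$ is large. Since $Nt_N\to0$, the same equation shows that $w(t_N)$ differs by $o(1)$ in $\ell^2$ from $(e^{i(2\pi n)^3t_N}w_n(0))_n$. For this vector $\bar ab=-\varepsilon^2$. Hence
\[
 |\varphi(w(t_N))-\varphi(w(0))|\ge4\varepsilon^2-C\varepsilon^3-o(1)\ge\varepsilon^2
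\]
for large $N$. The $q_N$ are smooth and bounded in $H^{-1}$, so a subsequence converges in $H^s$. As $t_N\to0$, a continuous extension would force the left side to tend to zero along this subsequence.
\end{proof}

\section{The global attractor and its regularity}\label{sec:attractor}

\subsection{Existence}

\begin{proposition}\label{prop:attr}
Let $-1\le s<0$ and $f\in H^s_0$. Then $S(t)$ has a global attractor $\cA_s$ in $H^s_0$. It is the union of all complete trajectories that are bounded in $H^s$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:wp}, Lemma~\ref{lem:diss} holds for data and force in $H^s_0$. We first make $\kappa$ independent of the data. Put $a=1+\gamma^{-2}\norm f_{H^{-1}_1}^2$, and fix $\kappa_*\ge1$ with $c_0\kappa_*>(4C_{-1}+1)a$.

Let $\mathcal B\subset H^s_0$ be bounded. For some $j$, condition \eqref{eq:small} holds on $\mathcal B$ with $\kappa=2^j\kappa_*$. Suppose it holds at some time with parameter $2\kappa$, where $\kappa\ge\kappa_*$. By \eqref{eq:diss}, after a further time that is uniform over $\mathcal B$,
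\[
 \norm u_{H^{-1}_\kappa}^2\le4\norm u_{H^{-1}_{2\kappa}}^2\le4C_{-1}a .
\]
So \eqref{eq:small} then holds with parameter $\kappa$. After $j$ steps it holds for every $\kappa\ge\kappa_*$, and the orbits have remained bounded in $H^s$. Therefore
\[
 \limsup_{t\to\infty}\sup_{u_0\in\mathcal B}\norm{S(t)u_0}_{H^s_\kappa}^2
 \le C_s\gamma^{-2}\norm f_{H^s_\kappa}^2,\qquad\kappa\ge\kappa_* .
\]
The choice $\kappa=\kappa_*$ gives a bounded absorbing set. The right side tends to zero as $\kappa\to\infty$, which gives asymptotic compactness. A continuous semigroup with these two properties has a global attractor with the stated description \cite[Chapter~I]{Temam}.
\end{proof}

\subsection{Regularity and dimension}

Let $f\in H^{-1}_0$ and $\cA=\cA_{-1}$. Constants in this subsection depend only on $\gamma$ and $f$.

\begin{lemma}\label{lem:H2}
Every complete trajectory $u$ in $\cA$ is Lipschitz with values in $H^{-1}$, solves \eqref{eq:main} in the sense of distributions, and satisfies
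\[
 \sup_{t\in\R}\norm{u(t)}_{H^2}+\norm{u_t}_{L^\infty(\R;H^{-1})}\le C .
\]
\end{lemma}

\begin{proof}
Choose an ellipsoid $\cE\supset\Psi(\cA)$. Let $u,\tilde u$ be complete trajectories in $\cA$, and put $\eta=\sup_{t\in\R}\norm{\delta w(t)}$. For fixed $n$, the functions $J_n$ and $w_n$ are bounded on $\cA$. We may thus let $t_0\to-\infty$ in \eqref{eq:dI} and \eqref{eq:dw}. The first formula and \eqref{eq:freq} give $|\delta\omega_n(t)|\le C\eta$ for all $n$ and $t$. The second then gives
\[
 \norm{\Pi_N^\perp\delta w(t)}\le\gamma^{-1}
 \Bigl(C\sup_{z\in\cE}\norm{\Pi_N^\perp z}+\operatorname{Lip}_\cE(\Pi_N^\perp Y)\Bigr)\eta .
\]
By Lemma~\ref{lem:Y}, we can fix $N$ so that the right side is at most $\eta/2$. Hence
\[
 \sup_{t\in\R}\norm{\delta w(t)}\le2\sup_{t\in\R}\norm{\Pi_N\delta w(t)} .
\]

Take $\tilde u=u(\cdot+h)$. The first $N$ coordinates have bounded time derivatives by \eqref{eq:adm}. So $\norm{w(t+h)-w(t)}\le C|h|$, and $u$ is Lipschitz in $H^{-1}$. By Fatou's lemma, $\sum_n|\frac{\mathrm d}{\mathrm dt}w_n|^2\le C$ at every time. Now \eqref{eq:adm} gives $\sum\omega_n^2|w_n|^2\le C$. Since $\omega_n=(2\pi n)^3+O(n)$, the set $\Psi(\cA)$ is bounded in $h^3$, hence relatively compact in $h^2$. By Theorem~\ref{thm:birkhoff}(i), $\cA$ is contained in $H^2$ and bounded in $H^1$.

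At almost every time $u$ is differentiable in $H^{-1}$. There \eqref{eq:adm} and Theorem~\ref{thm:birkhoff}(iii) give $D\Psi(u)[u_t]=D\Psi(u)[K(u)-\gamma u+f]$. Since $D\Psi(u)$ is invertible,
\begin{equation}\label{eq:elliptic}
 u_{xxx}-f=-u_t+6uu_x-\gamma u .
\end{equation}
The right side is bounded in $H^{-1}$. This gives the $H^2$ bound for almost every $t$, and for every $t$ by weak lower semicontinuity.
\end{proof}

We now have enough regularity for the energy argument of Ghidaglia \cite{Gh88}. The use of the resulting inequality for both time regularity and dimension follows the quasi-stability method of \cite{CL}.

\begin{proof}[Proof of Theorem~\ref{thm:attractor}]
Existence is Proposition~\ref{prop:attr}. By Lemma~\ref{lem:H2}, a complete trajectory bounded in $H^{-1}$ is bounded in $H^2$. So $\cA_s=\cA$ when $f\in H^s_0$, which is (ii).

Let $u,\tilde u$ be complete trajectories in $\cA$. Put $y=u-\tilde u$ and $V=u+\tilde u$. Then
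\[
 y_t+y_{xxx}=3(Vy)_x-\gamma y\in L^\infty(\R;H^1).
\]
Duhamel's formula for the Airy group justifies differentiating $\int y_x^2$. Since $y,V\in L^\infty H^2$ and $y_t,V_t\in L^\infty H^{-1}$, the product rule applies to $\int Vy^2$. For $\mathsf E=\int(y_x^2+3Vy^2)$, the terms $\pm6\int y_x(Vy)_{xx}$ cancel, and
\[
 \frac{\mathrm d}{\mathrm dt}\mathsf E+2\gamma\mathsf E=3\langle V_t,y^2\rangle .
\]
By Lemma~\ref{lem:H2}, for every $\varepsilon>0$,
\[
 |\langle V_t,y^2\rangle|+\Bigl|\int Vy^2\Bigr|\le C\norm y_{H^1}\norm y_{L^\infty}
 \le\varepsilon\norm y_{H^1}^2+C_\varepsilon\norm y_{H^{-1}}^2 .
\]
Thus $\frac{\mathrm d}{\mathrm dt}\mathsf E+\gamma\mathsf E\le C\norm y_{H^{-1}}^2$, and
\begin{equation}\label{eq:quasi}
 \norm{y(t)}_{H^1}^2\le Ce^{-\gamma(t-t_0)}\norm{y(t_0)}_{H^1}^2
 +C\sup_{t_0\le\tau\le t}\norm{y(\tau)}_{H^{-1}}^2 .
\end{equation}

\emph{Regularity.} Take $\tilde u=u(\cdot+h)$ and let $t_0\to-\infty$. With Lemma~\ref{lem:H2}, this gives $\norm{u_t}_{L^\infty H^1}\le C$. The right side of \eqref{eq:elliptic} is then bounded in $H^1$. Hence $\cA-\partial^{-3}f$ is bounded in $H^4$.

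\emph{Dimension.} We have $\frac{\mathrm d}{\mathrm dt}\norm y_{L^2}^2\le3\norm{V_x}_{L^\infty}\norm y_{L^2}^2$. So \eqref{eq:quasi} gives a time $t_1$ and a constant $C_1$ with
\[
 \norm{S(t_1)a-S(t_1)b}_{H^1}\le\tfrac14\norm{a-b}_{H^1}+C_1\norm{a-b}_{L^2},
 \qquad a,b\in\cA .
\]
The embedding $H^1\subset L^2$ is compact. There is therefore a number $N_0$, independent of $\rho$, such that any set of $H^1$ diameter at most $\rho$ splits into $N_0$ sets of $L^2$ diameter at most $\rho/(4C_1)$. If these sets lie in $\cA$, their images under $S(t_1)$ have $H^1$ diameter at most $\rho/2$. Since $S(t_1)\cA=\cA$, induction covers $\cA$ by $N_0^j$ sets of $H^1$ diameter at most $C2^{-j}$. So its fractal dimension in $H^1$ is at most $\log_2N_0$. For $1<r<4$, interpolation gives $\norm{a-b}_{H^r}\le C\norm{a-b}_{H^1}^{(4-r)/3}$ on $\cA$. This completes (i).
\end{proof}

\begin{remark}\label{rem:mean}
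The well-posedness statement and Theorem~\ref{thm:attractor} also hold in $H^s(\T;\R)$, with $\partial^{-3}f$ replaced by $\partial^{-3}f_0$, where $f_0=f-\widehat f(0)$. Write $u=q+m(t)$ with $q$ of mean zero. Then $\frac{\mathrm d}{\mathrm dt}m+\gamma m=\widehat f(0)$ and $q_t=K(q)+6mq'-\gamma q+f_0$. The functionals $\alpha$, $I_n$ and $B_n^{\rm d}$ are translation invariant. Also $D\Psi_n[q']=2\pi in\Psi_n$, because $\frac12\int q^2=\sum2\pi nI_n$ \cite{KP}. Finally, $DB_n^{\rm f}[q']=2DI_n[\chi_n']$, which is a smooth map into $\ell^2$ by \eqref{eq:chi} and the estimate used for $B^{\rm f}$. So in \eqref{eq:adm} one adds $12\pi nm(t)$ to $\omega_n$ and $-12m(t)DI_n[\chi_n']$ to $Z_n$. In every difference estimate above, the two paths have the same $m$: it is determined by the data, and it equals $\widehat f(0)/\gamma$ on bounded complete trajectories. The proofs are otherwise unchanged.
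\end{remark}

\end{document}
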